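\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\title{Large deviations for mean-field Markov jump processes
via thinning of Poisson clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

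\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof of Kraaij's path-space large deviation principles
for generalized Ehrenfest models and for mean-field dynamics of Glauber type.
The limiting jump rates are merely continuous and may vanish at the boundary at
any speed.

The main step is the lower bound. A trajectory of finite cost is followed by
Poisson clocks whose rings are refused when the corresponding jump rate is too
small. Neither non-linear semigroups nor an approximation of the trajectory are
needed.

The argument works under a single inequality for the rates, weaker than the
original conditions. The same inequality gives a half-page proof of the
comparison principle for the associated Hamilton-Jacobi equations.
\end{abstract}

\section{Introduction}

This paper is about systems of $n$ particles that jump one at a time, at rates
determined by their empirical distribution. Kraaij \cite{Kr16} studied two
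families of such systems, generalized Ehrenfest models and dynamics of Glauber
type. For the trajectory $X_n$ of the empirical magnetisation or measure, he
obtained a large deviation principle (LDP)
\begin{equation*}
\PR[X_n \approx \gamma] \approx e^{-nI(\gamma)}, \qquad
I(\gamma) = I_0(\gamma(0)) + \int_0^\infty \cL(\gamma(t),\dot\gamma(t)) \dd t.
\end{equation*}
His hypotheses are weak. The limiting rates need not be Lipschitz, they may
vanish at the boundary at any speed, the dynamics need not be irreducible, and
the initial laws only have to satisfy an LDP. The proof establishes the
comparison principle for a family of Hamilton-Jacobi equations. It then calls on
the theory of Feng and Kurtz \cite{FK06} twice: once to obtain the LDP from the
convergence of non-linear semigroups, and once to identify the rate function.

The obstacle to a direct proof is the lower bound. One would like to change the
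measure so that a given trajectory $\gamma$ becomes typical. If $\gamma$ meets
the region where rates vanish, the usual procedure is first to replace it by a
better behaved trajectory of almost the same cost. This step is laborious, and
the existing direct proofs need extra hypotheses to carry it out.

\smallskip

We show that the step can be omitted. Let $q_{ab}(t)$ be the optimal flux from
state $a$ to state $b$ along $\gamma$, and attach to the pair $(a,b)$ a Poisson
clock of intensity $nq_{ab}(t)$. When it rings, move a particle from $a$ to $b$,
\emph{unless the current rate for this move is below a fixed fraction of the
rate at $\gamma(t)$}. This rule keeps the cost of the change of measure under
control, however fast the rates vanish.

It also keeps the process close to $\gamma$. The rate out of a state is
essentially increasing in the mass at that state. So if a state holds more mass
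than $\gamma(t)$ prescribes, no departure from it is refused, while a refused
arrival only helps. Hence no coordinate can rise appreciably above $\gamma$. As
the total mass is fixed, no coordinate can fall appreciably below $\gamma$
either.

Together with an exponential martingale estimate for the upper bound, this
proves the LDP. We use only textbook facts: Doob's inequalities, the
Fenchel-Moreau theorem, Varadhan's lemma for the initial laws, and the
exponential martingales and likelihoods of finite-state jump processes.

\smallskip

Section \ref{sec:results} contains the models, the statements, some examples and
a discussion of earlier work. The large deviation principles are proved in
Section \ref{sec:ldp}. The comparison principle plays no part in that proof, but
it is a result of \cite{Kr16} in its own right, and we prove it in Section
\ref{sec:comparison}.

\section{Main results} \label{sec:results}

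\subsection{The models}

\textbf{Generalized Ehrenfest model.}
Each of $n$ individuals carries $d$ spins with values in $\{-1,1\}$. Let
$x_n \in [-1,1]^d$ be the vector of magnetisations. The $i$-th spin of an
individual flips up at rate $r_{n,+}^i(x_n) \geq 0$ and down at rate
$r_{n,-}^i(x_n) \geq 0$. Thus $x_n$ is a Markov chain on
$\{-1,-1+\frac2n,\dots,1\}^d$ with transitions
\begin{equation*}
x \to x \pm \tfrac{2}{n} e_i \qquad \text{at rate} \quad
n \tfrac{1 \mp x_i}{2}\, r_{n,\pm}^i(x).
\end{equation*}

\textbf{Dynamics of Glauber type.}
Each of $n$ particles lives on $\{1,\dots,d\}$ and jumps from $a$ to $b$ at rate
$r_n(a,b,\mu_n) \geq 0$, where $\mu_n$ is the empirical measure. Write $\cP_d$
for the set of probability measures on $\{1,\dots,d\}$. Then $\mu_n$ is a Markov
chain on $\cP_d \cap \frac1n \mathbb{Z}^d$ with transitions
\begin{equation*}
\mu \to \mu + \tfrac1n(\delta_b - \delta_a) \qquad \text{at rate} \quad
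n \mu(a)\, r_n(a,b,\mu).
\end{equation*}

\textbf{A common form.}
We treat both models as instances of the following one. Let $S$ be a set with
$m$ elements. Write $\delta_a$, $a \in S$, for the unit vectors of $\bR^S$ and
$|\cdot|$ for the maximum norm. Let $E \subseteq [0,\infty)^S$ be a compact set
on which the total mass $\sum_a x_a$ is constant, and let $E_n \subseteq E$ be
finite. Let $X_n$ be a Markov chain on $E_n$ with generator
\begin{equation} \label{eqn:generator}
A_n f(x) = n \sum_{a,b} v^n_{ab}(x)
\left[ f\left(x + \tfrac1n(\delta_b - \delta_a)\right) - f(x) \right].
\end{equation}
Here and below, $(a,b)$ runs over the ordered pairs of distinct states. The
rates $v^n_{ab}(x)$ are non-negative, and are zero if the jump would leave
$E_n$.

\subsection{Large deviation principles}

Random variables $X_n$ in a metric space satisfy the LDP with good rate function
$I$, taking values in $[0,\infty]$, if the sets $\{I \leq c\}$, $c < \infty$,
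are compact and
\begin{equation*}
\limsup_{n \to \infty} \frac1n \log \PR[X_n \in F] \leq - \inf_F I, \qquad
\liminf_{n \to \infty} \frac1n \log \PR[X_n \in U] \geq - \inf_U I
\end{equation*}
for all closed $F$ and open $U$. For a compact subset $E$ of a Euclidean space,
$D_E(\bR^+)$ is the space of c\`adl\`ag paths with the Skorokhod topology. We
only use that this topology is metrizable and that locally uniform convergence
implies convergence in it \cite[Section 3.5]{EK86}.

Let $\AC$ be the set of paths that are absolutely continuous on bounded
intervals. A Hamiltonian $H$ and an initial rate function $I_0$ determine the
Lagrangian $\cL(x,\xi) := \sup_p \{\ip{p}{\xi} - H(x,p)\}$ and the functional
\begin{equation} \label{eqn:rate}
I(\gamma) := \begin{cases}
I_0(\gamma(0)) + \int_0^\infty \cL(\gamma(t),\dot\gamma(t)) \dd t
& \text{if } \gamma \in \AC, \\
\infty & \text{otherwise.}
\end{cases}
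\end{equation}

The next definition collects the conditions of \cite{Kr16} on a limiting rate.
In it, $\phi$ stands for the mass available for the jump in question.

\begin{definition} \label{def:admissible}
Let $E$ be $[-1,1]^d$ or $\cP_d$ and let $\phi : E \to [0,1]$. A continuous
function $w : E \to \bR^+$ is \emph{admissible for $\phi$} if $w \equiv 0$, or
if both of the following hold.
\begin{enumerate}[(a)]
\item $w(x) > 0$ whenever $\phi(x) > 0$.
\item Every $z$ with $\phi(z) = 0$ has a neighbourhood on which
$w(x) = w_\dagger(\phi(x))\, w_\ddagger(x)$, with $w_\dagger$ non-decreasing,
$w_\ddagger$ continuous and $w_\ddagger(z) \neq 0$. Both factors may depend on
$z$.
\end{enumerate}
\end{definition}

The following two theorems are the main results of \cite{Kr16}. The maxima in
them are over the state space of the $n$-th chain.

\begin{theorem} \label{thm:ehrenfest}
For $1 \leq i \leq d$ and both signs, let $v^i_\pm$ be admissible for
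$x \mapsto \frac{1 \mp x_i}{2}$, and assume that
$\max_x |\frac{1 \mp x_i}{2} r^i_{n,\pm}(x) - v^i_\pm(x)| \to 0$. If $x_n(0)$
satisfies the LDP with good rate function $I_0$, then $x_n$ satisfies the LDP on
$D_{[-1,1]^d}(\bR^+)$ with the good rate function \eqref{eqn:rate} for the
Hamiltonian
\begin{equation*}
H^{\mathrm E}(x,p) = \sum_{i=1}^d
\left( v^i_+(x)\left[e^{2p_i} - 1\right]
+ v^i_-(x)\left[e^{-2p_i} - 1\right] \right).
\end{equation*}
\end{theorem}

\begin{theorem} \label{thm:glauber}
For all $(a,b)$, let $v(a,b,\cdot)$ be admissible for $\mu \mapsto \mu(a)$, and
assume that $\max_\mu |\mu(a) r_n(a,b,\mu) - v(a,b,\mu)| \to 0$. If $\mu_n(0)$
satisfies the LDP with good rate function $I_0$, then $\mu_n$ satisfies the LDP
on $D_{\cP_d}(\bR^+)$ with the good rate function \eqref{eqn:rate} for the
Hamiltonian
\begin{equation*}
H^{\mathrm G}(\mu,p) = \sum_{a,b} v(a,b,\mu)\left[e^{p_b - p_a} - 1\right].
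\end{equation*}
\end{theorem}

We derive both from one theorem on the chain \eqref{eqn:generator}, in which
admissibility is replaced by one of its consequences.

\begin{condition} \label{cond:monotone}
The functions $v_{ab} : E \to \bR^+$ are continuous, and there are $K \geq 1$
and $\rho > 0$ such that for all $(a,b)$ and $x,y \in E$
\begin{equation} \label{eqn:monotone}
x_a \leq y_a, \quad |x-y| \leq \rho \qquad \Longrightarrow \qquad
v_{ab}(x) \leq K v_{ab}(y).
\end{equation}
\end{condition}

\begin{theorem} \label{thm:general}
Assume Condition \ref{cond:monotone} and
\begin{equation*}
\varepsilon_n := \max_{a,b} \max_{x \in E_n} |v^n_{ab}(x) - v_{ab}(x)| \to 0.
\end{equation*}
If $X_n(0)$ satisfies the LDP on $E$ with good rate function $I_0$, then $X_n$
satisfies the LDP on $D_E(\bR^+)$ with the good rate function \eqref{eqn:rate}
for the Hamiltonian
\begin{equation} \label{eqn:H}
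H(x,p) = \sum_{a,b} v_{ab}(x)\left[e^{p_b - p_a} - 1\right].
\end{equation}
\end{theorem}

\subsection{The comparison principle}

Given $\lambda > 0$ and $h \in C(E)$, consider the equation
\begin{equation} \label{eqn:HJ}
f(x) - \lambda H(x,\nabla f(x)) = h(x), \qquad x \in E.
\end{equation}
Let $C^1(E)$ consist of the functions that are continuously differentiable on a
neighbourhood of $E$. A bounded upper semi-continuous function $\underline u$ is
a \emph{subsolution} if $\underline u(x) - \lambda H(x,\nabla f(x)) \leq h(x)$
whenever $f \in C^1(E)$ and $x$ maximises $\underline u - f$ over $E$. A bounded
lower semi-continuous function $\overline u$ is a \emph{supersolution} if
$\overline u(x) - \lambda H(x,\nabla f(x)) \geq h(x)$ whenever $f \in C^1(E)$
and $x$ minimises $\overline u - f$ over $E$.

\begin{theorem} \label{thm:comparison}
Let $H$ be given by \eqref{eqn:H} and assume Condition \ref{cond:monotone}. Then
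$\underline u \leq \overline u$ for every subsolution $\underline u$ and every
supersolution $\overline u$ of \eqref{eqn:HJ}. The same is true for
$H^{\mathrm E}$ on $[-1,1]^d$ and for $H^{\mathrm G}$ on $\cP_d$ if the rates
are admissible.
\end{theorem}

\subsection{Examples}

\begin{example}
Let $v(a,b,\mu) = g_{ab}(\mu(a))\, k_{ab}(\mu)$, where $k_{ab}$ is continuous
and positive, and $g_{ab}$ is continuous and non-decreasing with
$g_{ab}(0) = 0$. These rates are admissible. The choice $g_{ab}(s) = s$ covers
the Curie-Weiss-Potts dynamics. One may also take $\sqrt s$, $e^{-1/s}$ or $0$,
with a different choice for each pair.
\end{example}

\begin{example}
The rates $\mu(a)\left(2 + \sin \frac{1}{\mu(a)}\right)$ and
$\left(\mu(a) - \frac12\right)^+$ satisfy \eqref{eqn:monotone} with $K = 3$ and
$K=1$ respectively. The first violates (b) of Definition \ref{def:admissible}
and the second violates (a). So Condition \ref{cond:monotone} is strictly weaker
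than admissibility.
\end{example}

\subsection{Discussion and relation to earlier work}

\textbf{LDP: Hamilton-Jacobi equations.}
In \cite{Kr16}, Theorems \ref{thm:ehrenfest} and \ref{thm:glauber} are obtained
by combining the comparison principle with Theorem 6.14 and Corollary 8.29 of
\cite{FK06}. These rest on the Crandall-Liggett theorem, on the convergence of
non-linear semigroups and on a control representation of the limiting semigroup.
The functional analytic part of the reduction was later reproved \cite{Kr20},
and the method was extended to fluxes \cite{Kr21} and to population models
\cite{KM20}. Section \ref{sec:ldp} replaces both the comparison principle and
the general theory.

\smallskip

\textbf{LDP: Direct proofs.}
The change of measure argument for rates bounded away from zero is in
\cite{SW95}, and it is adapted to certain vanishing rates in \cite{SW05}. The
direct proofs closest to ours are those of Dupuis, Ramanan and Wu \cite{DRW16}
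and of Patterson and Renger \cite{PR19}. The former assume Lipschitz rates and
an ergodicity condition, and perturb the trajectory into the interior. The
latter assume monotone $C^1$ rates and, among other things, a continuous $I_0$,
and regularise the trajectory in four successive approximations. Agazzi,
Andreis, Patterson and Renger \cite{AAPR22} estimate the probabilities directly,
for Lipschitz rates that do not vanish too fast along prescribed routes away
from the boundary. See also \cite{GS26} for a recent application of tilting to
lattice models. These works allow transitions or degeneracies that we do not
treat, but their hypotheses do not cover Theorems \ref{thm:ehrenfest} and
\ref{thm:glauber}.

\smallskip

\textbf{Origin of the ingredients.}
Upper bounds by exponential martingales and lower bounds by relative entropy are
classical, see \cite{DEW91,KL99}. The flux form of the Lagrangian is well known
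\cite{SW95,PR19}, and so is the control of jump processes by thinning
\cite{BDM11,DRW16}. Our contribution is the acceptance rule \eqref{eqn:accept}
together with Lemma \ref{lem:tracking}, which we have not seen elsewhere. The
idea that a one-sided bound suffices when mass is conserved is taken from the
penalisation function in \cite[Section 4.3]{Kr16}, and Lemma \ref{lem:tracking}
can be read as its probabilistic counterpart. The lemma is also reminiscent of
the basic coupling for attractive zero-range processes \cite{An82}.

\smallskip

\textbf{Comparison principle.}
Section \ref{sec:comparison} uses the same penalisation function of Kraaij. We
combine it with a standard device for convex Hamiltonians, multiplication of the
subsolution by a constant close to $1$; compare \cite[Chapter 9]{FK06}. This
removes the a priori bound on the Hamiltonian and the successive extraction of
subsequences from the original argument.

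\section{Large deviation principle via thinning} \label{sec:ldp}

Sections \ref{sec:flux} to \ref{sec:upper} prove Theorem \ref{thm:general},
whose hypotheses are in force there. Note that $\cL \geq 0$, because
$H(x,0) = 0$.

\subsection{Fluxes} \label{sec:flux}

For $q,v \geq 0$, set
\begin{equation*}
\ell(q \,|\, v) := \sup_{s \in \bR} \left\{ qs - v(e^s - 1) \right\}
= q \log \frac qv - q + v,
\end{equation*}
where $\ell(0 \,|\, v) = v$, and $\ell(q \,|\, 0) = \infty$ for $q > 0$. The
function $\ell$ is non-negative and lower semi-continuous, and
\begin{equation} \label{eqn:ell}
q \leq \ell(q \,|\, v) + 2v, \qquad
\sup_{q \geq 0} \left\{ qs - \ell(q \,|\, v) \right\} = v(e^s - 1).
\end{equation}

\begin{lemma} \label{lem:flux}
Let $I(\gamma) < \infty$ and $T > 0$. There are integrable functions
$q_{ab} : [0,T] \to \bR^+$, with $q_{ab}(t) = 0$ whenever
$v_{ab}(\gamma(t)) = 0$, such that for almost every $t$
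\begin{equation} \label{eqn:flux}
\dot\gamma(t) = \sum_{a,b} q_{ab}(t)(\delta_b - \delta_a), \qquad
\cL(\gamma(t),\dot\gamma(t))
= \sum_{a,b} \ell\big(q_{ab}(t) \,|\, v_{ab}(\gamma(t))\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqn:ell}, the function
$\Phi(x,q) := \sum_{a,b} \ell(q_{ab} \,|\, v_{ab}(x))$ of $x \in E$ and
$q \geq 0$ has compact sublevel sets. Therefore
\begin{equation*}
\Lambda(x,\xi) := \inf \Big\{ \Phi(x,q) \,\Big|\, q \geq 0, \
\sum_{a,b} q_{ab}(\delta_b - \delta_a) = \xi \Big\}
\end{equation*}
is attained when finite, and has compact sublevel sets too. It is convex in
$\xi$, and by \eqref{eqn:ell} its Legendre transform in $\xi$ is $H(x,\cdot)$. A
proper lower semi-continuous convex function equals its double Legendre
transform (Fenchel-Moreau), so $\Lambda = \cL$.

On $\{\Lambda < \infty\}$ the minimiser $q^*(x,\xi)$ is unique, as
$\Phi(x,\cdot)$ is strictly convex where it is finite. It is also Borel. Indeed,
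for a closed set $C$, the infimum $\Lambda_C$ under the extra constraint
$q \in C$ again has compact sublevel sets, and
$\{q^* \in C\} = \{\Lambda_C = \Lambda < \infty\}$. Put
$q(t) := q^*(\gamma(t),\dot\gamma(t))$ where this is defined, and $q(t) := 0$ on
the remaining null set. Finiteness of $\Phi$ forces $q_{ab}(t) = 0$ if
$v_{ab}(\gamma(t)) = 0$, and integrability follows from \eqref{eqn:ell}.
\end{proof}

\subsection{The lower bound} \label{sec:lower}

Fix $\gamma$, $T$ and $q$ as in Lemma \ref{lem:flux}, and points $y_n \in E_n$
with $y_n \to \gamma(0)$. Let $N^n_{ab}$ be independent Poisson processes on
$[0,T]$ with intensities $n q^n_{ab}(t)$, where
\begin{equation*}
q^n_{ab}(t) := q_{ab}(t)\, \one\{v_{ab}(\gamma(t)) > 2K\varepsilon_n\}.
\end{equation*}
The cut-off is there to absorb the difference between $v^n$ and $v$. Almost
surely these clocks ring finitely often, never simultaneously, and only at times
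where their intensity is positive.

We define a process $Y_n$ on $[0,T]$ with $Y_n(0) = y_n$. A ring of $N^n_{ab}$
at time $t$ is \emph{accepted} if
\begin{equation} \label{eqn:accept}
v_{ab}(\gamma(t)) \leq 2K\, v^n_{ab}(Y_n(t-)),
\end{equation}
and then $Y_n$ jumps by $\frac1n(\delta_b - \delta_a)$. All other rings are
ignored. At an accepted ring we have $v^n_{ab}(Y_n(t-)) > 0$. So $Y_n$ only
makes jumps that are possible for $X_n$, and in particular it stays in $E_n$.

\begin{lemma} \label{lem:tracking}
We have $\sup_{t \leq T} |Y_n(t) - \gamma(t)| \to 0$ in probability.
\end{lemma}

\begin{proof}
Doob's $L^2$ inequality gives
$\bE \sup_{t \leq T} |\frac1n N^n_{ab}(t) - \int_0^t q^n_{ab}|^2
\leq \frac4n \int_0^T q_{ab}$. Moreover $q^n_{ab} \to q_{ab}$ in $L^1$ by
dominated convergence, since $q_{ab}$ vanishes where $v_{ab}(\gamma)$ does.
Hence
\begin{equation*}
\Delta_n := \sum_{a,b} \sup_{t \leq T}
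\Big| \frac1n N^n_{ab}(t) - \int_0^t q_{ab}(r) \dd r \Big| \to 0
\quad \text{in probability.}
\end{equation*}
Put $Z := Y_n - \gamma$, $\eta_n := |Z(0)| + \frac1n + 2\Delta_n$ and
$\tau := T \wedge \inf\{t \,|\, |Z(t)| > \rho\}$. We claim that
\begin{equation} \label{eqn:one_sided}
Z_a(t) \leq \eta_n \qquad \text{for all } a \in S \text{ and } t \leq \tau.
\end{equation}
Fix $a$ and $t$, and let $s := \sup\{r \leq t \,|\, Z_a(r) \leq 0\}$, with
$\sup \emptyset := 0$. As $Z_a$ has jumps of size at most $\frac1n$, we have
$Z_a(s) \leq |Z(0)| + \frac1n$. For $r \in (s,t]$ we have $Z_a(r-) \geq 0$ and
$|Z(r-)| \leq \rho$. If a clock $N^n_{ab}$ rings at such a time $r$, then
\eqref{eqn:monotone} and the cut-off give
\begin{equation*}
2K v^n_{ab}(Y_n(r-)) \geq 2K v_{ab}(Y_n(r-)) - 2K\varepsilon_n
\geq 2 v_{ab}(\gamma(r)) - 2K\varepsilon_n \geq v_{ab}(\gamma(r)).
\end{equation*}
So during $(s,t]$ every ring that takes mass out of $a$ is accepted. Counting
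all rings that would bring mass into $a$, accepted or not, we obtain from
\eqref{eqn:flux}
\begin{equation*}
Y_{n,a}(t) - Y_{n,a}(s)
\leq \frac1n \sum_{b \neq a} \big( N^n_{ba}(s,t] - N^n_{ab}(s,t] \big)
\leq \gamma_a(t) - \gamma_a(s) + 2\Delta_n,
\end{equation*}
where $N(s,t] := N(t) - N(s)$. This proves \eqref{eqn:one_sided}.

Since $\sum_a Z_a = 0$, it follows that $|Z(t)| \leq m \eta_n$ for all
$t \leq \tau$. If $\tau < T$, then $|Z(\tau)| \geq \rho$ by right continuity.
Thus on the event $\{m\eta_n < \rho\}$ we have $\tau = T$ and
$\sup_{t \leq T}|Z(t)| \leq m\eta_n$. Finally, $\eta_n \to 0$ in probability.
\end{proof}

Let $Q_n$ be the law of $Y_n$, and let $P_n$ be the law on $[0,T]$ of $X_n$
started at $y_n$. Write
$\Ent(Q \,|\, P) := \int \log \frac{\mathrm{d}Q}{\mathrm{d}P} \dd Q$ for the
relative entropy.

\begin{lemma} \label{lem:cost}
We have $Q_n \ll P_n$ and
$\frac1n \Ent(Q_n \,|\, P_n) \to \int_0^T \cL(\gamma(t),\dot\gamma(t)) \dd t$.
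\end{lemma}

\begin{proof}
The process $Y_n$ is a Markov chain with time-dependent rates $nu^n_{ab}$, where
\begin{equation*}
u^n_{ab}(t,y) := q_{ab}(t)\,
\one\{2K\varepsilon_n < v_{ab}(\gamma(t)) \leq 2K v^n_{ab}(y)\}.
\end{equation*}
Fix $(a,b)$ and $t$, and abbreviate $q = q_{ab}(t)$, $v = v_{ab}(\gamma(t))$,
$u_n = u^n_{ab}(t,Y_n(t))$ and $w_n = v^n_{ab}(Y_n(t))$. Either $u_n = 0$, or
$u_n = q$ and $0 < v \leq 2Kw_n$. In the second case
$\ell(u_n \,|\, w_n) = \ell(q \,|\, v) + q \log (v/w_n) + w_n - v$. So in both
cases
\begin{equation} \label{eqn:domination}
0 \leq \ell(u_n \,|\, w_n) \leq \ell(q \,|\, v) + q \log (2K) + C,
\end{equation}
where $C$ is a bound for all the rates $v^n_{ab}$. The right-hand side is
deterministic, independent of $n$ and integrable in $t$.

Under $Q_n$, a path $\omega$ with jumps along $(a_1,b_1),\dots,(a_k,b_k)$ at
times $t_1 < \dots < t_k$ has likelihood
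\begin{equation*}
\prod_{i=1}^k n u^n_{a_ib_i}(t_i,\omega(t_i-)) \;
\exp\Big\{ -n \sum_{a,b} \int_0^T u^n_{ab}(t,\omega(t)) \dd t \Big\}.
\end{equation*}
Under $P_n$ the same formula holds with $v^n$ in place of $u^n$. As $u^n_{ab}$
vanishes where $v^n_{ab}$ does, $Q_n \ll P_n$. Take the expected logarithm of
the likelihood ratio and replace the sum over jumps by its compensator. This is
legitimate by \eqref{eqn:domination} and
$|u \log (u/w)| \leq \ell(u \,|\, w) + u + w$, and it yields
\begin{equation} \label{eqn:entropy}
\frac1n \Ent(Q_n \,|\, P_n) = \sum_{a,b} \bE \int_0^T
\ell\big( u^n_{ab}(t,Y_n(t)) \,|\, v^n_{ab}(Y_n(t)) \big) \dd t.
\end{equation}

By Lemma \ref{lem:tracking}, $w_n \to v$ in probability. If $v > 0$, then
$u_n = q$ with probability tending to one. If $v = 0$, then $u_n = q = 0$ and
$\ell(u_n \,|\, w_n) = w_n$. Either way
$\ell(u_n \,|\, w_n) \to \ell(q \,|\, v)$ in probability. The lemma follows from
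\eqref{eqn:entropy}, dominated convergence and \eqref{eqn:flux}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:general}]
Let $U$ be open and let $\gamma \in U$ have $I(\gamma) < \infty$. For some $T$
and $r > 0$, the set $U$ contains
$A := \{\omega \,|\, \sup_{t \leq T} |\omega(t) - \gamma(t)| < r\}$. By the LDP
for $X_n(0)$, we can let $r_n \to 0$ so slowly that
\begin{equation*}
\liminf_{n \to \infty} \frac1n \log \PR\big[ |X_n(0) - \gamma(0)| < r_n \big]
\geq - I_0(\gamma(0)).
\end{equation*}
For large $n$, let $y_n$ be a point of $E_n$ with $|y_n - \gamma(0)| < r_n$ from
which the chain is least likely to belong to $A$. With $P_n$ and $Q_n$ as above,
\begin{equation*}
\PR[X_n \in U] \geq \PR\big[ |X_n(0) - \gamma(0)| < r_n \big]\, P_n(A).
\end{equation*}
Let $g := \mathrm{d}Q_n / \mathrm{d}P_n$. Then
$P_n(A) \geq \int_A g^{-1} \dd Q_n$, so Jensen's inequality and
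$g \log g \geq -1$ give
\begin{equation*}
\log \frac{P_n(A)}{Q_n(A)} \geq - \frac{1}{Q_n(A)} \int_A \log g \dd Q_n
\geq - \frac{\Ent(Q_n \,|\, P_n) + 1}{Q_n(A)}.
\end{equation*}
By Lemma \ref{lem:tracking}, $Q_n(A) \to 1$. Lemma \ref{lem:cost} and
$\cL \geq 0$ now show that
$\liminf_n \frac1n \log \PR[X_n \in U] \geq - I(\gamma)$.
\end{proof}

\subsection{The upper bound} \label{sec:upper}

The functions $f_j(x) := \inf_y \{I_0(y) + j|x-y|\}$, $j \in \bN$, are
continuous and non-negative, and they increase to $I_0$. By a \emph{step
function} we mean a finite sum $p = \sum_i p_i \one_{(s_i,t_i]}$, with
$p_i \in \bQ^S$ and disjoint intervals with rational end points. For such $p$,
we write
$\int_0^t \ip{p}{\mathrm{d}\omega}
:= \sum_i \ip{p_i}{\omega(t_i \wedge t) - \omega(s_i \wedge t)}$.
Let $\cG$ be the countable family of functionals
\begin{equation*}
G_{j,p}(\omega) := f_j(\omega(0)) + \sup_{t \geq 0}
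\Big\{ \int_0^t \ip{p}{\mathrm{d}\omega} - \int_0^t H(\omega(s),p(s)) \dd s \Big\}
\end{equation*}
on $D_E(\bR^+)$. Each $G \in \cG$ is continuous under locally uniform
convergence, and $G \leq I$ by the definition of $\cL$.

\begin{lemma} \label{lem:compact}
Let $c < \infty$ and $\omega_k \in D_E(\bR^+)$. Suppose that for each
$G \in \cG$ we have $G(\omega_k) \leq c$ for all large $k$. Then a subsequence
converges locally uniformly to a path $\gamma$ with $I(\gamma) \leq c$.
\end{lemma}

\begin{proof}
For integers $R \geq 1$, let $C_R := \max\{H(x,p) \,|\, x \in E, |p| \leq R\}$.
Let $s \geq 0$ and $\kappa > 0$ be rational. The step functions
$\pm R \delta_a \one_{(s,s+\kappa]}$ show that
\begin{equation} \label{eqn:modulus}
\sup_{t \in [s,s+\kappa]} |\omega_k(t) - \omega_k(s)|
\leq \frac{c + \kappa C_R}{R} \qquad \text{for large } k.
\end{equation}
The right-hand side is as small as we wish if we choose first $R$ large and then
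$\kappa$ small. Take a subsequence that converges at all rational times. By
\eqref{eqn:modulus} it is uniformly Cauchy on bounded intervals, and its limit
$\gamma$ is continuous. We have $G(\gamma) \leq c$ for all $G \in \cG$.

Given disjoint intervals $(s_i,t_i]$, suitable values $p_i = \pm R\delta_{a_i}$
give
\begin{equation*}
\sum_i |\gamma(t_i) - \gamma(s_i)| \leq \frac cR + \frac{C_R}{R} \sum_i (t_i - s_i),
\end{equation*}
first for rational end points and then, by continuity, for all. Hence
$\gamma \in \AC$, and for all $j$, $T$ and step functions $p$
\begin{equation*}
f_j(\gamma(0)) + \int_0^T
\big( \ip{p(t)}{\dot\gamma(t)} - H(\gamma(t),p(t)) \big) \dd t \leq c.
\end{equation*}
By dominated convergence this extends to bounded measurable $p$. Enumerate
$\bQ^S$, starting with $0$, and let $p(t)$ be the earliest maximiser of the
integrand among the first $l$ vectors. The integrand is then non-negative and
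increases to $\cL(\gamma(t),\dot\gamma(t))$ as $l \to \infty$. Letting
$l, T, j \to \infty$, we find $I(\gamma) \leq c$.
\end{proof}

\begin{proof}[Proof of goodness and of the upper bound in Theorem
\ref{thm:general}]
As $G \leq I$ for all $G \in \cG$, Lemma \ref{lem:compact} shows that
$\{I \leq c\}$ is compact.

Let $H_n$ be defined as in \eqref{eqn:H}, with $v^n$ in place of $v$. For a
vector $p$ we have $e^{-n\ip{p}{\cdot}} A_n e^{n\ip{p}{\cdot}} = nH_n(\cdot,p)$.
Hence, for a step function $p$,
\begin{equation*}
t \mapsto \exp\Big\{ n \int_0^t \ip{p}{\mathrm{d}X_n}
- n \int_0^t H_n(X_n(s),p(s)) \dd s \Big\}
\end{equation*}
is a positive martingale that starts at $1$. Replacing $H_n$ by $H$ changes the
exponent by $O(n\varepsilon_n) = o(n)$, uniformly in time and in the path.
Doob's maximal inequality, applied conditionally on $X_n(0)$, gives
\begin{equation} \label{eqn:chernoff}
\PR[G_{j,p}(X_n) > c] \leq e^{-nc + o(n)}\, \bE\big[e^{nf_j(X_n(0))}\big]
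\leq e^{-nc + o(n)}.
\end{equation}
The last step is Varadhan's lemma \cite[Theorem 4.3.1]{DZ98}, according to which
$\frac1n \log \bE[e^{nf_j(X_n(0))}] \to \sup_E (f_j - I_0) \leq 0$.

Let $F$ be closed, let $c < \inf_F I$ and enumerate $\cG$ as $G_1,G_2,\dots$.
For some $k$ we have $F \subseteq \bigcup_{i \leq k} \{G_i > c\}$. Otherwise
there would be $\omega_k \in F$ with $G_i(\omega_k) \leq c$ for all $i \leq k$,
and Lemma \ref{lem:compact} would produce $\gamma \in F$ with
$I(\gamma) \leq c$. By \eqref{eqn:chernoff},
$\limsup_n \frac1n \log \PR[X_n \in F] \leq -c$. Now let $c \uparrow \inf_F I$.
\end{proof}

\subsection{Application to the two models} \label{sec:models}

\begin{proof}[Proof of Theorems \ref{thm:ehrenfest} and \ref{thm:glauber}]
The Glauber model has the form \eqref{eqn:generator}, with $E = \cP_d$,
$v^n_{ab}(\mu) = \mu(a) r_n(a,b,\mu)$ and $v_{ab} = v(a,b,\cdot)$.

For the Ehrenfest model, let $S = \{1,\dots,d\} \times \{-,+\}$ and define the
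affine injection $\iota(x)_{(i,\pm)} := \frac{1 \pm x_i}{2}$. On
$E := \iota([-1,1]^d)$ the total mass is $d$, and $\iota(x_n)$ has a generator
of the form \eqref{eqn:generator}. The limiting rate from $(i,\mp)$ to $(i,\pm)$
is $v^i_\pm \circ \iota^{-1}$, and all other rates are zero. Let $B$ be the
linear part of $\iota$, so that
$(B^{\mathsf T} p)_i = \frac12 (p_{(i,+)} - p_{(i,-)})$. Then
\begin{equation} \label{eqn:coordinates}
H(\iota(x),p) = H^{\mathrm E}(x,B^{\mathsf T} p).
\end{equation}
As $B^{\mathsf T}$ is onto, $\cL(\iota(x),B\xi)$ is the Lagrangian of
$H^{\mathrm E}$ at $(x,\xi)$. So the conclusion of Theorem \ref{thm:general} for
$\iota(x_n)$ is the conclusion of Theorem \ref{thm:ehrenfest}.

It remains to check \eqref{eqn:monotone}. In both models, each rate
$w = v_{ab}$ has the properties in Definition \ref{def:admissible} with
$\phi(x) = x_a$. We may assume $w \not\equiv 0$. Near any $z \in E$ we can write
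$w(x) = w_\dagger(x_a) w_\ddagger(x)$, with $w_\dagger \geq 0$ non-decreasing
and $w_\ddagger > 0$ continuous. If $w(z) > 0$, take $w_\dagger = 1$. If
$w(z) = 0$, then $z_a = 0$ by (a), and the factorisation in (b) has
$w_\dagger(0) = 0$. Hence $w_\dagger \geq 0$, and we may replace $w_\ddagger$ by
$|w_\ddagger|$.

On a small enough open neighbourhood of $z$, the values of $w_\ddagger$ differ
by at most a factor $2$. There, $x_a \leq y_a$ implies $w(x) \leq 2w(y)$. These
neighbourhoods cover the compact set $E$, and there are finitely many pairs
$(a,b)$. By Lebesgue's number lemma, \eqref{eqn:monotone} holds with $K = 2$ and
some $\rho > 0$.
\end{proof}

\section{The comparison principle} \label{sec:comparison}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Admissible rates satisfy Condition \ref{cond:monotone} by Section
\ref{sec:models}. By \eqref{eqn:coordinates} and the chain rule, composition
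with $\iota^{-1}$ turns sub- and supersolutions for $H^{\mathrm E}$ into sub-
and supersolutions for $H$. So it suffices to prove the first assertion.

Let $\Psi(x,y) := \frac12 \sum_a ((y_a - x_a)^+)^2$ and fix $\theta > 1$. For
$\alpha > 0$, let $(x,y) = (x^\alpha,y^\alpha)$ maximise
$\theta \underline u(x) - \overline u(y) - \alpha \Psi(x,y)$ over $E^2$.
Comparison with a point on the diagonal shows that $\alpha\Psi(x,y)$ is bounded.
As $x$ and $y$ have the same mass, $|x - y| \leq \sum_a (y_a - x_a)^+ \to 0$ as
$\alpha \to \infty$. Take $\alpha$ so large that $|x-y| \leq \rho$, and put
$p_a := -\alpha (y_a - x_a)^+$. The test functions
$\frac\alpha\theta \Psi(\cdot,y)$ for $\underline u$ and $-\alpha\Psi(x,\cdot)$
for $\overline u$ give
\begin{equation} \label{eqn:doubling}
\sup_E (\theta \underline u - \overline u)
\leq \theta \underline u(x) - \overline u(y)
\leq \theta h(x) - h(y) + \lambda \big[ \theta H(x,p/\theta) - H(y,p) \big].
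\end{equation}
With $s = p_b - p_a$, the pair $(a,b)$ contributes to the square bracket the
amount
\begin{equation*}
D_{ab} = v_{ab}(x)\, \theta (e^{s/\theta} - 1) - v_{ab}(y)(e^s - 1).
\end{equation*}
Choose $s_0 > 0$, depending only on $K$ and $\theta$, such that
$K\theta(e^{s/\theta} - 1) \leq e^s - 1$ for all $s \geq s_0$. If $s \geq s_0$,
then $p_a < p_b \leq 0$, so $x_a < y_a$, and $D_{ab} \leq 0$ by
\eqref{eqn:monotone}. If $s < s_0$, the convexity inequality
$\theta(e^{s/\theta} - 1) \leq e^s - 1$ gives
$D_{ab} \leq e^{s_0} |v_{ab}(x) - v_{ab}(y)|$.

The functions $v_{ab}$ and $h$ are uniformly continuous. Letting
$\alpha \to \infty$ in \eqref{eqn:doubling} therefore yields
$\theta \underline u - \overline u \leq (\theta - 1) \max_E |h|$ on $E$. Now let
$\theta \downarrow 1$.
\end{proof}

\end{document}
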